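\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Polynomial-Time Estimation of High-Dimensional\\ Nonparametric Latent Structure Models without Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

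\begin{document}
\maketitle

\begin{abstract}
We study the cost of estimating a mixture of $m$ product densities on $[0,1]^d$ when both $m$ and $d$ are large. We make no separation, rank or identifiability assumption. The cost is governed by the effective number $N$ of variables over which the differences between components are spread. For smooth marginals bounded above and below, and weights at least $\zeta$, we attain $L^1$ error $\epsilon$ in time
$\mathrm{poly}(d,1/\zeta,1/\epsilon)\cdot(1+d/N)^{O(L/\log(2+N/L))}$, where $L=\log(1/\zeta\epsilon)$.
This is polynomial in all parameters, including $m$, once $N/L$ is a fixed positive power of $d$. At constant accuracy, a statistical query lower bound matches the exponent up to a constant factor. At the same cost, every component is recovered with squared error $O(L)$ summed over all $d$ variables. The main tool is a positive semidefinite completion of the unobservable moments of the model, which has an unbiased estimator from a single observation.
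\end{abstract}

\section{Introduction}

Latent structure models explain the dependence among many observed variables by a hidden class, given which the variables are independent \cite{HZ,AMR}. In the nonparametric version, the observations are i.i.d.\ with density
\begin{equation}\label{eq:model}
f(x)=\sum_{k=1}^m\pi_k\prod_{j=1}^d f_{kj}(x_j),\qquad x\in[0,1]^d,
\end{equation}
where $m\ge2$, and the weights $\pi_k$ and the densities $f_{kj}$ are unknown.

Lyu and Yang \cite{LY} showed that dimension is no obstacle to statistical inference in this model. Variables that differ across the classes make the model identifiable, and the minimax sample complexity of estimating $f$ is polynomial in $m$ and $d$. This paper asks whether many diverse variables also make estimation \emph{computationally} feasible.

\begin{definition}[Learning]
An algorithm learns $f$ to accuracy $\epsilon$ at cost $T$ if it uses at most $T$ samples and operations and, with probability at least $0.9$, returns a function $\hat f\ge0$ with $\|\hat f-f\|_1\le\epsilon$. Evaluating $\hat f$, and sampling from its normalization, must take at most $T$ operations in expectation.
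\end{definition}

We count real arithmetic operations and charge polynomial cost for an eigendecomposition.

\subsection{Gaps in the Existing Guarantees}

The minimax upper bound of \cite{LY} rests on a search over an exponentially large net. Their recovery algorithm uses only $2m-1$ of the variables, and its error bound involves powers of $(m-1)!$. They ask how to benefit from the remaining variables.

For binary variables, the general algorithms take time $(d/\epsilon)^{O(m^3)}$ \cite{FOS} and $O_m((d/\epsilon)^{O(m^2)})$ \cite{CM}. Identification from $2m-1$ separated variables also has cost exponential in $m$ \cite{GJMRS}. Faster methods need linearly independent means \cite{JO}, or means that are well separated in distance or in angle \cite{CR,SW}. Some restriction appears necessary for polynomial time, because the model can encode decision trees and parities \cite{FOS}. Those instances, however, hide all their structure in a few variables. The following examples are of the opposite kind.

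\begin{example}[Many weak variables]\label{ex:weak}
For a fixed $a>0$, $\|f_{kj}-f_{lj}\|_2^2\le d^{-a}$ for all $k,l,j$. Genetic markers of closely related populations motivate this regime \cite{BCFZ}. Some components may be nearly equal and others far apart, and their linear relations are arbitrary.
\end{example}

\begin{example}[Comparable variables]\label{ex:comp}
For a fixed $a>0$ and each pair $k,l$, the average of $\|f_{kj}-f_{lj}\|_2^2$ over $j$ is at least $a$ times its maximum. This includes the conditional i.i.d.\ model. It also includes the $\mu$-incoherent models of \cite{LY} with densities bounded by $B$, since there $2(1-\mu)\le\|f_{kj}-f_{lj}\|_2^2\le2B$ for $k\neq l$.
\end{example}

To our knowledge, no published algorithm learns either class in time polynomial in $m$ and $d$.

\subsection{Related Work on Implicit Moment Methods}

The closest techniques come from Gaussian mixtures. Liu and Li \cite{LL} introduced the estimation of moment tensors of growing order through nested low-dimensional subspaces. They used it to cluster separated translates of one distribution, which must be known or available for sampling. Diakonikolas and Kane \cite{DK} developed the method further and obtained polynomial-time density estimation for spherical Gaussian mixtures with means in a ball of radius $O(\sqrt{\log m})$; see also \cite{TH}. Sequential compression of this kind also appears in quantum tomography \cite{Cramer}.

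These methods use the known noise law to estimate a \emph{positive semidefinite} moment matrix of the component means. In model \eqref{eq:model} the noise is unknown and varies with the class. Each variable is seen once, so a moment in which a variable is repeated cannot be estimated. Deleting these entries destroys positivity. At order two this difficulty is familiar from heteroskedastic PCA \cite{ZCW}. Here it must be overcome at order $\log m$.

We borrow several other ideas. Differences of samples and recursion over scales are used in \cite{LL}. Substituting samples into a multilinear polynomial to obtain a linear test appears in \cite{DKS}, and polynomial approximation around rough centers in \cite{GKL}. Splitting the variables, and conditions that spread the separation over many variables, were used for clustering in \cite{DHKS,CR}. Our lower bound follows the Fourier argument for parities in \cite{BFJ}.

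\subsection{Our Contributions}

\begin{itemize}
\item \emph{Density estimation without separation.} Section \ref{sec:upper} bounds the cost of learning \eqref{eq:model} through a single diversity parameter $N$. The cost is fully polynomial in both examples.
\item \emph{A matching lower bound.} Section \ref{sec:lower} shows that statistical query algorithms cannot improve the exponent by more than a constant factor.
\item \emph{Recovery from all the variables.} Section \ref{sec:alg} locates every component with a total error that does not depend on $d$.
\end{itemize}

\noindent\textbf{Notations} Let $[n]=\{1,\dots,n\}$. For $v=(v_j)_{j\in[d]}$ with $v_j\in L^2([0,1])$, let $\|v\|^2=\sum_j\|v_j\|_2^2$, and let $v_A$ be the restriction to $A\subseteq[d]$. We write $f_k=(f_{kj})_j$ and $\delta^{kl}=f_k-f_l$, and call each $\delta^{kl}$ a \emph{difference}. The operator $H_q$ averages a function over $q$ equal bins. The semidefinite order is $\preceq$, and $\Pi_V$ is the orthogonal projection onto $V$. Constants $c,C$ and those in $O(\cdot)$ depend only on the parameters $B,\beta$ below.

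\section{Density Estimation without Separation}\label{sec:upper}

\begin{assumption}[Regularity]\label{as:reg}
There are known $\zeta>0$, $B\ge1$ and $\beta\in(0,1]$ such that, for all $k,j$,
\[
\pi_k\ge\zeta,\qquad B^{-1}\le f_{kj}\le B,\qquad \|f_{kj}-H_qf_{kj}\|_2\le Bq^{-\beta}\quad(q=1,2,4,\dots).
\]
\end{assumption}

The last condition holds for H\"older densities. It also holds for step functions, so Bernoulli mixtures and latent class models over a fixed alphabet are included when their probabilities are bounded away from zero. Note that $m\le1/\zeta$.

\begin{definition}[Diffuseness]
Model \eqref{eq:model} is $(N,L)$-diffuse if every difference $\delta$ satisfies
\begin{equation}\label{eq:diffuse}
\max_{j\in[d]}\|\delta_j\|_2^2\le\frac{L+\|\delta\|^2}{N}.
\end{equation}
\end{definition}

For two distant components, \eqref{eq:diffuse} says that no variable carries much more than a $1/N$ share of their squared distance. For two close components, it only says that each variable is weak. It places no lower bound on any distance. Since
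\begin{equation}\label{eq:trivial}
\|\delta_j\|_2^2\le\|\delta_j\|_\infty\|\delta_j\|_1\le2B,
\end{equation}
\emph{every} model satisfying Assumption \ref{as:reg} is diffuse with $N=L/(2B)$.

\begin{theorem}\label{thm:main}
Let $\epsilon\in(0,1/2]$ and $L=\log(1/\zeta\epsilon)$. Given $N$, an algorithm learns every $(N,L)$-diffuse model satisfying Assumption \ref{as:reg} to accuracy $\epsilon$ at cost
\begin{equation}\label{eq:cost}
\Big(\frac d{\zeta\epsilon}\Big)^{C}\Big(1+\frac dL\Big)^{C\tau},\qquad\text{where}\quad\tau=\frac{L}{\log(2+N/L)}.
\end{equation}
\end{theorem}

We have $1+d/L\le(1+d/N)(1+N/L)$ and $(1+N/L)^\tau\le e^L$. Thus $d/L$ can be replaced by $d/N$ in \eqref{eq:cost}. In the worst case the cost is quasi-polynomial, and it decreases as the diversity is spread over more variables.

\begin{corollary}\label{cor:poly}
Fix $a\in(0,1]$. If $d\le L$ or $N/L\ge a\min\{d/L,\,1/\zeta\epsilon\}^a$, then the cost is polynomial in $d$, $1/\zeta$ and $1/\epsilon$. Under Assumption \ref{as:reg}, this holds in Examples \ref{ex:weak} and \ref{ex:comp}.
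\end{corollary}

\begin{proof}
The hypothesis gives either $\tau=O_a(1)$ or $\tau\log(1+d/L)=O_a(L)$. In the two examples we may take $N=Ld^a$ and $N=ad$, respectively.
\end{proof}

We outline the proof of Theorem \ref{thm:main}. The complete proof is in Appendices \ref{app:prelim}--\ref{app:main}.

\medskip\noindent\textbf{Proof Sketch.}
Relative to a nearby product density, a component is a multiaffine function with coefficient tensor $\ee(z)=\bigotimes_j(1,z_j)$. Here $z_j$ is the conditional mean of an observable vector $W_j$. It suffices to find a small subspace that nearly contains these tensors. Their second moment $\sum_kw_k\ee(z_k)\ee(z_k)^\top$ would reveal this subspace, but it involves the unobservable blocks $z_{kj}z_{kj}^\top$.

We replace each such block by a known upper bound $\Gamma_j$. The matrix
\[
A_j(z_j)=\begin{pmatrix}1&z_j^\top\\ z_j&\Gamma_j\end{pmatrix}\succeq(1,z_j)(1,z_j)^\top
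\]
is \emph{affine} in $z_j$. By conditional independence, $\bigotimes_jA_j(W_j)$ is an unbiased estimator of an operator that dominates the second moment. We can therefore discard the small eigenvalues of this operator, one group of variables at a time, without losing a component. The price is that the operator no longer has rank $m$. However, diffuseness allows $\|\Gamma_j\|=O(L/N)$, so an eigenvalue of size $e^{-O(L)}$ can use the added blocks in only $O(\tau)$ variables. This gives the factor $(1+d/L)^{O(\tau)}$.

The argument applies to components within distance $O(\sqrt L)$ of a known center. Section \ref{sec:alg} finds the centers by using the same operator at decreasing scales. A least squares fit then combines the local subspaces.

\section{Optimality of the Exponent}\label{sec:lower}

A statistical query algorithm \cite{Kearns} with tolerance $\varrho$ accesses $f$ by choosing functions $\psi:[0,1]^d\to[-1,1]$, possibly adaptively. For each, it receives an arbitrary number within $\varrho$ of $\int\psi f$.

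\begin{theorem}\label{thm:lower}
Let $m\ge16$, $N\ge C\log m$ and $d\ge4N$ be integers, with $C$ a large absolute constant. Consider the $(N,0)$-diffuse models satisfying Assumption \ref{as:reg} with $\zeta=1/(2m)$, $B=4$ and $\beta=1$. If an algorithm learns all of them to accuracy $1/2$ from $M$ queries of tolerance $\varrho$, then
\[
\frac M{\varrho^2}\ \ge\ \frac1{2m^2}\Big\lfloor\frac d{4N}\Big\rfloor^{t},\qquad t=\frac{\log m}{6\log(N/\log m)}.
\]
\end{theorem}

In this setting $L\asymp\log m$ and $t\asymp\tau$. So the two theorems agree up to a polynomial factor and the constant in the exponent. Both bounds are polynomial exactly when
\[
N/\log m\ \ge\ \min\{m,\ d/\log m\}^{\Omega(1)}.
\]
The obstruction is computational, since polynomially many samples suffice for these smooth models \cite{LY}.

\medskip\noindent\textbf{Proof Sketch.}
We index the components by the words of a linear code of length $4N$, and hide the code positions among the $d$ variables. A large minimum distance makes the model diffuse. A dual distance larger than $t$ makes any $t$ variables uniform, and then a fixed query has little correlation with a randomly hidden model. Appendix \ref{app:lower} gives the details.

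\section{Algorithm for Locating the Components}\label{sec:alg}

The first phase of our estimator has a guarantee of its own.

\begin{theorem}\label{thm:centers}
Under the hypotheses of Theorem \ref{thm:main}, and at cost \eqref{eq:cost}, one can compute a set $\mathcal U$ of at most $m$ product densities $u=(u_j)_j$ such that, with probability at least $0.95$,
\[
\max_{k\in[m]}\min_{u\in\mathcal U}\sum_{j=1}^d\|f_{kj}-u_j\|_2^2\le CL,\qquad
\max_{u\in\mathcal U}\min_{k\in[m]}\sum_{j=1}^d\|f_{kj}-u_j\|_2^2\le CL.
\]
\end{theorem}

The average squared error per variable is thus $O(L/d)$, even when the model is not identifiable.

Algorithm \ref{alg} builds a list of linear tests $v=(v_j)_j$ that detect smaller and smaller differences. We write $v^A(x)=2\sum_{j\in A}v_j(x_j)$, and $\xi(x)$ for the histogram of the single point $x$. The parameters are
\begin{equation}\label{eq:par}
\theta=\frac1{128},\qquad c_0=\frac\theta4,\qquad s=K_1L,\qquad R_*^2=K_2s,
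\end{equation}
where $K_1$ is a large absolute constant and $K_2$ is a large constant depending on $B$.

\begin{algorithm}[h]
\caption{Locate the components}\label{alg}
\begin{algorithmic}[1]
\State $\cL\gets\emptyset$. Let $i_0\ge0$ be the least integer with $2^{i_0}R_*\ge\sqrt{2Bd}$.
\For{$R=2^{i_0}R_*,\,2^{i_0-1}R_*,\dots,2R_*$}
\State Split $[d]$ uniformly at random into $A$ and $J$.
\State Draw pairs $(X,X')$. Accept a pair if $|v^A(X)-v^A(X')|\le\frac32c_0R$ for all $v\in\cL$.
\State For an accepted pair, set $W=\frac{\sqrt s}{2R}(\xi(X_j)-\xi(X_j'))_{j\in J}$.
\State Apply Lemma \ref{lem:compress} to $\theta W$ to estimate its moment tensor $\Psi$.
\State If the estimate of $\|\Psi\|$ is at least $3$, extract tests by Lemma \ref{lem:extract} and add them to $\cL$.
\EndFor
\State Draw anchor points. For each anchor, average the samples that the tests place near it.
\end{algorithmic}
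\end{algorithm}

The acceptance rule removes most pairs whose classes are much farther apart than $R$. It looks only at $A$, so the variables in $J$ remain conditionally independent. A difference of length about $R$ that is still undetected survives the rule and contributes to $\Psi$. Contracting $\Psi$ with a sample then yields a test for it. Appendix \ref{app:centers} specifies each step and proves Theorem \ref{thm:centers}.

\section{Discussion}

The number of variables that distinguish the classes was known to control identifiability. Its quantitative version $N$ also controls the cost of estimation, and it does so without any separation between the classes. Several questions remain.
\begin{itemize}
\item \emph{Regularity.} Our proof uses lower bounds on both the weights and the densities. A version of \eqref{eq:diffuse} in Hellinger distance might make the second unnecessary.
\item \emph{Statistical efficiency.} The polynomial in \eqref{eq:cost} has large degree, and $\hat f$ is not itself a mixture of $m$ products. We do not claim the minimax rate.
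\item \emph{Hardness.} Theorem \ref{thm:lower} concerns statistical queries only, whereas our algorithm also uses individual samples.
\end{itemize}

\appendix

\section{Preliminaries}\label{app:prelim}

\subsection{Reduction to histograms}

Increasing $L$ preserves \eqref{eq:diffuse}, and multiplying $L$ by a constant changes $\tau$ by a constant factor. So we assume that $L$ exceeds a large constant and that $e^{-L}\le\zeta\epsilon$. Decreasing $N$ also preserves \eqref{eq:diffuse}, and $\tau=O(1)$ when $N=e^L$. So we assume $N\le e^L$.

Let $q$ be the least power of two with $dB^3q^{-2\beta}\le\epsilon^2/8$. It is polynomial in $d/\epsilon$. The $\chi^2$-divergence of $f_{kj}$ from $H_qf_{kj}$ is at most $B^3q^{-2\beta}$. By Pinsker's inequality, replacing every $f_{kj}$ by $H_qf_{kj}$ changes $f$ by at most $\epsilon/2$ in $L^1$. It moves each $f_k$ by at most $1$, and lowers each $\|\delta\|^2$ by at most $1$. The new model is $(N/2,L)$-diffuse, and we obtain its samples by binning. We rename $N/2$ as $N$.

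From now on, all $f_{kj}$ lie in the $q$-dimensional space $\cH\subset L^2([0,1])$ of histograms. Let $\xi(x)\in\cH$ be $q$ times the indicator of the bin of $x$, so that $\ip{v}{\xi(x)}=v(x)$ for $v\in\cH$. In class $k$, the vector $\xi(X_j)$ has mean $f_{kj}$ and covariance $\preceq BI$.

Smoothness is used in one more way. Put $p=2/\beta$. There is a known positive definite operator $\Lambda$ on $\cH$ such that every difference satisfies
\begin{equation}\label{eq:ellipsoid}
\ip{\delta_j}{\Lambda^{-1}\delta_j}\le1\quad\text{for all }j,\qquad\text{and}\qquad\tr\Lambda^p\le C.
\end{equation}
Indeed, let $P_0=H_1$ and $P_i=H_{2^i}-H_{2^{i-1}}$. These are mutually orthogonal projections of rank at most $2^i$, and $\|P_i\delta_j\|\le4B2^{-\beta i}$. We take $\Lambda$ to be a large constant multiple of $\sum_i2^{-\beta i}P_i$.

Every step below uses fresh samples. Rejection sampling always has acceptance probability at least $e^{-O(L)}$ on the stated success events. A run that exceeds its cost bound is stopped and counted as a failure.

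\subsection{Tensor products and robust means}

For $J\subseteq[d]$, let $\cF_J=\bigotimes_{j\in J}(\R\oplus\cH)=\bigoplus_{S\subseteq J}\cH^{\otimes S}$. The summand indexed by $S$ has \emph{degree} $|S|$. For $z\in\cH^J$ and $F\in\cF_J$, define
\[
\ee(z)=\bigotimes_{j\in J}(1,z_j),\qquad F(z)=\ip F{\ee(z)}.
\]
Then $\ip{\ee(z)}{\ee(z')}=\prod_j(1+\ip{z_j}{z_j'})$, and $\|\ee(z)\|^2\le e^{\|z\|^2}$.

We call $F$ a \emph{tensor train} of width $D$ if, in a known order of the variables, $F(z)$ is a product of matrices of size at most $D\times D$, where the $j$-th matrix is affine in $z_j$. A bounded number of trains with a common order can be contracted against a tensor product operator in time $\mathrm{poly}(d,q,D)$, by processing one variable at a time.

\begin{lemma}\label{lem:moment}
Let $W\in\cH^J$ have mean $z$ and independent coordinates, each with covariance $\preceq I/2$. Then $\E F(W)=F(z)$ and $\E F(W)^2\le e^{2\|z\|^2}\|F\|^2$.
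\end{lemma}

\begin{proof}
The first claim follows from independence. For $(a,b)\in\R\oplus\cH$, the inequality $2a\ip b{z_j}\le2a^2\|z_j\|^2+\|b\|^2/2$ gives
\[
\E(a+\ip b{W_j})^2\le(a+\ip b{z_j})^2+\|b\|^2/2\le(1+2\|z_j\|^2)(a^2+\|b\|^2).
\]
Take the tensor product of these bounds.
\end{proof}

\begin{lemma}[{\cite[Proposition 1.5]{DKP}}]\label{lem:robust}
Consider $n$ i.i.d.\ samples from a law on $\R^D$ with covariance $\preceq\sigma^2I$, of which an $\eta$ fraction is replaced arbitrarily. Suppose $\eta+\log(1/\alpha)/n$ is below a small absolute constant. A polynomial-time algorithm estimates the mean, with probability at least $1-\alpha$, to Euclidean error $O\big(\sigma\sqrt\eta+\sigma\sqrt{(D\log(2D)+\log(1/\alpha))/n}\big)$.
\end{lemma}

\section{Estimating the Moment Tensor}

\begin{definition}\label{def:adm}
Let $\gamma\le1/4$. A law on $\cH^J$ is $(s,\gamma)$-admissible if it has the form $(1-\eta)\sum_aw_a\nu_a+\eta\nu'$, where $\eta\le e^{-40s}$, $\nu'$ is arbitrary, and $(w_a)$ is a probability vector with at most $e^s$ entries. Under $\nu_a$, the coordinates must be independent with covariances $\preceq I/8$, and the mean $z_a$ must satisfy
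\[
\|z_a\|^2\le s,\qquad\|z_{aj}\|^2\le\gamma,\qquad\ip{z_{aj}}{\Lambda_j^{-1}z_{aj}}\le1.
\]
Here the $\Lambda_j$ are known positive definite operators with $\tr\Lambda_j^p\le C$.
\end{definition}

In this appendix $s$ is any number above a large absolute constant. It is essential later that the permitted contamination $e^{-40s}$ does not depend on $d$.

\begin{lemma}[Compression]\label{lem:compress}
Given samples from an $(s,\gamma)$-admissible law, one can compute a subspace $V\subseteq\cF_J$ and a vector $\hat\Psi\in V$ such that, with probability at least $1-e^{-s}$,
\[
\sum_aw_a\dist(\ee(z_a),V)^2\le e^{-3s},\qquad\|\hat\Psi-\Psi\|\le e^{-s},\quad\text{where }\Psi=\sum_aw_a\ee(z_a).
\]
The vector $\hat\Psi$ and an orthonormal basis of $V$ are given as tensor trains with a common order. The cost is $(dqe^s)^C(1+d/s)^{Cs/\log(1/\gamma)}$.
\end{lemma}

We only use the lemma with $s\asymp L$ and $\gamma=\min\{1/4,O(L/N)\}$. Its cost is then bounded by \eqref{eq:cost}.

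\begin{proof}
Let $\Gamma_j=2(\gamma^{-1}I+\Lambda_j^{-1})^{-1}$. Then $\|\Gamma_j\|\le2\gamma\le1/2$ and $\tr\Gamma_j^p\le C$. Also $\ip{z_{aj}}{\Gamma_j^{-1}z_{aj}}\le1$, which means that $z_{aj}z_{aj}^\top\preceq\Gamma_j$. For $J'\subseteq J$, define operators on $\cF_{J'}$ by
\[
A(z)=\bigotimes_{j\in J'}A_j(z_j),\qquad A_j(z_j)=\begin{pmatrix}1&z_j^\top\\z_j&\Gamma_j\end{pmatrix},\qquad\rho=\sum_aw_aA(z_a).
\]
Since each $A_j$ is affine, $\rho$ is the mean of $A(W)$ under $\sum_aw_a\nu_a$. Since $A_j(z_{aj})\succeq(1,z_{aj})(1,z_{aj})^\top$, we have
\begin{equation}\label{eq:dominate}
\rho\succeq\sum_aw_a\,\ee(z_{a,J'})\ee(z_{a,J'})^\top.
\end{equation}
Put $\vartheta=e^{-15s}$.

\medskip\noindent\textbf{Step 1: Few eigenvalues of $\rho$ exceed $\vartheta$.}
As in Lemma \ref{lem:moment}, the top eigenvalue of $A_j(z_{aj})$ is at most $1+2\|z_{aj}\|^2$. By interlacing, its $(i+1)$-st eigenvalue is at most the $i$-th eigenvalue $\lambda_{ji}$ of $\Gamma_j$. So the eigenvalues of $A(z_a)$ are indexed by sets $S\subseteq J'$ with labels $(i_j)_{j\in S}$, and are at most $e^{2s}\prod_{j\in S}\lambda_{ji_j}$.

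An eigenvalue above $\vartheta$ requires $\prod_{j\in S}\lambda_{ji_j}\ge e^{-17s}$. This forces $|S|\le t:=17s/\log(1/2\gamma)$. For a given $S$, the number of such labelings is at most $e^{17ps}\prod_{j\in S}\tr\Gamma_j^p\le e^{Cs}$. With $x=\min\{1,s/d\}$, the number of sets $S$ is at most $x^{-t}(1+x)^d\le e^s(1+d/s)^t$. Summing over $a$, we see that $\rho$ is within $\vartheta$ in operator norm of an operator of rank at most
\[
D_0=e^{Cs}(1+d/s)^t.
\]

\noindent\textbf{Step 2: A dimension-free bound.}
For $x\in\cF_{J'}$, the function $z\mapsto\ip x{A(z)x}$ is multiaffine. So it equals $\ip{g}{\ee(2z)}$ for a unique $g\in\cF_{J'}$. We claim that
\begin{equation}\label{eq:contraction}
\|g\|\le\|x\|^2.
\end{equation}
Use an eigenbasis of each $\Gamma_j$, and index the basis of $\cF_{J'}$ by labeled sets $T$, as in Step 1. Let $\lambda_T\le2^{-|T|}$ be the corresponding product of eigenvalues. Write $\sqcup$ for a union of labeled sets on disjoint variables. Expanding the tensor product gives
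\[
g_T=2^{-|T|}\sum_{I\sqcup I'=T}\ \sum_{K}\lambda_K\,x_{I\sqcup K}\,x_{I'\sqcup K},
\]
where $K$ avoids the variables of $T$. Let $y_I=\sum_K\lambda_Kx_{I\sqcup K}^2$, where now $K$ need only avoid the variables of $I$. The outer sum has $2^{|T|}$ terms. Two applications of the Cauchy--Schwarz inequality give $g_T^2\le2^{-|T|}\sum_{I\sqcup I'=T}y_Iy_{I'}$. Hence
\[
\|g\|\le\sum_I2^{-|I|}y_I\le\sum_Tx_T^2\sum_{I\sqcup K=T}2^{-|T|}=\|x\|^2.
\]

\noindent\textbf{Step 3: Estimating $\rho$ on a known subspace.}
Let $U\subseteq\cF_{J'}$ have an orthonormal basis of tensor trains with a common order. Define a linear map $\cA$ from $\cF_{J'}$ to the operators on $U$ by $\cA\ee(2z)=\Pi_UA(z)\Pi_U$. Its values are symmetric, so \eqref{eq:contraction} gives $\|\cA F\|_{\rm op}\le\|F\|$.

Give the operators on $U$ the Frobenius inner product, and let $\Sigma=\cA\cA^*$. Before compression to $U$, the map $\cA$ is a tensor product over the variables. So each entry of $\Sigma$ is a contraction of four trains against a product operator, and it can be computed. The same holds for
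\[
Y(W)=\Sigma^{-1/2}\cA\ee(2W),
\]
where the inverse is taken on the range of $\Sigma$. The map $\Sigma^{-1/2}\cA$ is a partial isometry. By Lemma \ref{lem:moment}, the covariance of $Y$ under $\sum_aw_a\nu_a$ is $\preceq e^{8s}I$.

Take $\mathrm{poly}(\dim U,e^s)$ samples. By a Chernoff bound and Lemma \ref{lem:robust}, with probability at least $1-e^{-10s}$ we obtain an estimate $\hat Y$ of the uncontaminated mean with error $O(e^{4s}e^{-20s})\le\vartheta$. For every $y$,
\[
\|\Sigma^{1/2}y\|_{\rm op}=\|\cA(\cA^*\Sigma^{-1/2}y)\|_{\rm op}\le\|y\|.
\]
Therefore $\hat\rho=\Sigma^{1/2}\hat Y$ satisfies $\|\hat\rho-\Pi_U\rho\Pi_U\|_{\rm op}\le\vartheta$.

\medskip\noindent\textbf{Step 4: Sequential compression.}
Compressing after each variable would accumulate $d$ errors, so we use groups. Assign the variables independently and uniformly to $G=\lceil e^{8s}\rceil$ groups $J_1,\dots,J_G$. Let $E_b\subseteq\cF_{J_b}$ be the part of degree at most one, which has dimension at most $1+dq$. The projection of $\ee(z)$ onto $\bigotimes_bE_b$ is $\tilde\ee(z)=\bigotimes_b(1,z_{J_b})$. Moreover,
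\[
\|\ee(z_a)-\tilde\ee(z_a)\|^2\le e^s\sum_b\ \sum_{j<j'\text{ in }J_b}\|z_{aj}\|^2\|z_{aj'}\|^2.
\]
The right side has expectation at most $s^2e^s/G$. By Markov's inequality, with probability at least $1-e^{-2s}$,
\begin{equation}\label{eq:hash}
\sum_aw_a\|\ee(z_a)-\tilde\ee(z_a)\|^2\le e^{-4s}.
\end{equation}

Start with $V_0=\R$. For $b=1,\dots,G$, apply Step 3 with $J'=J_1\cup\dots\cup J_b$ and $U=V_{b-1}\otimes E_b$. Let $V_b$ be spanned by the eigenvectors of $\hat\rho$ with eigenvalue above $2\vartheta$. By Step 1, $\dim V_b\le D_0$. The recursion represents the basis vectors as trains of width at most $D_0(1+dq)$.

The projection $\Pi'=\Pi_U-\Pi_{V_b}$ satisfies $\|\Pi'\rho\Pi'\|_{\rm op}\le3\vartheta$. By \eqref{eq:dominate}, $w_a\|\Pi'\ee(z_{a,J'})\|^2\le3\vartheta$ for each $a$. Let $r_{ab}$ be the squared distance from $\bigotimes_{i\le b}(1,z_{a,J_i})$ to $V_b$. Then
\[
r_{ab}=(1+\|z_{a,J_b}\|^2)\,r_{a,b-1}+\|\Pi'\ee(z_{a,J'})\|^2.
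\]
So $w_ar_{aG}\le3Ge^s\vartheta$, and $\sum_aw_ar_{aG}\le e^{-4s}$. Together with \eqref{eq:hash}, this proves the first claim for $V=V_G$.

It follows that $\|\Psi-\Pi_V\Psi\|\le e^{-3s/2}$. By Lemmas \ref{lem:moment} and \ref{lem:robust}, a robust mean $\hat\Psi$ of $\Pi_V\ee(W)$ is within $\vartheta$ of $\Pi_V\Psi$, except with probability $e^{-10s}$. The total failure probability is at most $e^{-2s}+(G+1)e^{-10s}\le e^{-s}$, and the cost is $\mathrm{poly}(d,q,G,D_0)$.
\end{proof}

The next lemma turns a tensor that is large at $z$ into a direction correlated with $z$.

\begin{lemma}[Extraction]\label{lem:extract}
Let $F\in\cF_J$ be a tensor train of unit norm. There is a polynomial-time map $W\mapsto v(W)\in\cH^J$, depending only on $F$, with the following property. Suppose $W$ has independent coordinates with covariances $\preceq I/8$, and its mean $z$ satisfies $\max_j\|z_j\|^2\le1/4$ and $F(z)\ge e^\omega$, where $\omega\ge2$. Then, with probability at least $e^{-2\|z\|^2}$,
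\[
v\neq0\qquad\text{and}\qquad\ip vz\ge\sqrt{\omega/2}\,\|v\|.
\]
\end{lemma}

\begin{proof}
Number the variables in the order of the train. Let $F_0=F$, and let $F_j$ be the contraction of $F_{j-1}$ with $(1,W_j)$. Then $F_j=g+hW_j$, where the tensor $g$ and the linear map $h$ depend only on $W_1,\dots,W_{j-1}$, and $\|F_{j-1}\|^2=\|g\|^2+\|h\|_F^2$. Define
\[
v_j=\frac{h^*g}{\|F_{j-1}\|^2},\qquad n_j=\frac{\|h\|_F^2}{\|F_{j-1}\|^2}\ge\|v_j\|^2,
\]
with both set to zero if $F_{j-1}=0$. Since $\E W_jW_j^\top\preceq I/2$,
\[
\E\big[\|F_j\|^2\mid W_1,\dots,W_{j-1}\big]\le\|F_{j-1}\|^2\big(1+2\ip{v_j}{z_j}-n_j/2\big)\le\|F_{j-1}\|^2e^{2\ip{v_j}{z_j}-\|v_j\|^2/2}.
\]
Put $Y=2\ip vz-\|v\|^2/2$. As $v_j$ depends only on the earlier variables, iteration gives $\E[F(W)^2e^{-Y}]\le1$. Hence $\E[|F(W)|\one\{Y<\omega\}]\le e^{\omega/2}$. Since $\E F(W)\ge e^\omega$, we get $\E[|F(W)|\one\{Y\ge\omega\}]\ge1$. The Cauchy--Schwarz inequality and Lemma \ref{lem:moment} give $\Pb(Y\ge\omega)\ge e^{-2\|z\|^2}$. On this event, $v\ne0$ and $2\ip vz\ge\omega+\|v\|^2/2\ge\sqrt{2\omega}\,\|v\|$.
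\end{proof}

\section{Proof of Theorem \ref{thm:centers}}\label{app:centers}

We use the parameters \eqref{eq:par}. An \emph{$R$-test} is a vector $v\in\cH^d$ with $\|v\|\le1$ and $\max_j\|v_j\|_\infty\le B/(c_0R)$. It \emph{detects} $\delta$ if $|\ip v\delta|\ge c_0\|\delta\|$. We maintain the following invariant.
\begin{quote}
$\mathsf I(R)$: The list $\cL$ consists of at most $e^{4s}$ $R$-tests, and every difference with $\|\delta\|>R$ is detected by one of them.
\end{quote}
By \eqref{eq:trivial}, the empty list satisfies $\mathsf I(2^{i_0}R_*)$.

\subsection{Two concentration bounds}

Suppose $\mathsf I(R)$ holds with $R\ge R_*$. Fix $A\subseteq[d]$, and let $X$ come from class $k$. Then $v^A(X)$ has mean $2\ip{v_A}{f_{k,A}}$, variance at most $4B$, and independent summands bounded by $2B/(c_0R)$. Bernstein's inequality and a union bound give, for all $r\ge R$,
\begin{equation}\label{eq:bern}
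\Pb\Big(\max_{v\in\cL}|v^A(X)-\E v^A(X)|>c_0r/10\Big)\le2e^{4s}e^{-2c_1rR}\le e^{-c_1rR}.
\end{equation}
Here $c_1>0$ depends only on $B$, and we take $K_2\ge50/c_1$.

Now split $[d]$ uniformly at random into two parts. Call the split \emph{good} if, for each part $A$, each $v\in\cL$ and each difference $\delta$,
\begin{equation}\label{eq:split}
|2\ip{v_A}{\delta_A}-\ip v\delta|\le c_0R/10,\qquad\text{and}\qquad\|\delta_A\|^2\ge\|\delta\|^2/4\ \text{ if }\|\delta\|>R/2.
\end{equation}
By \eqref{eq:trivial}, $\sum_j\ip{v_j}{\delta_j}^2\le2B$ and $\|\delta_j\|^2\le2B$. The Hoeffding and Chernoff bounds show that the split is good except with probability $Cm^2e^{4s}e^{-cR^2}$. For large $K_2$, the sum of these probabilities over all scales $2^iR_*$, $i\ge0$, is below $10^{-3}$.

\subsection{From scale $R$ to scale $R/2$}

Assume $\mathsf I(R)$ and a good split $(A,J)$. Call an ordered pair of classes \emph{open} if its difference has $R/2<\|\delta\|\le R$ and is not yet detected. Call it \emph{far} if $\|\delta\|>2R$.

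\medskip\noindent\textbf{Step 1: The accepted pairs.}
For a far pair, some $v^A(X)-v^A(X')$ has mean at least $1.9c_0R$ in absolute value. By \eqref{eq:bern}, it is accepted with probability at most $2e^{-c_1R^2}$. For an open pair, or a pair of equal classes, all these means are at most $1.1c_0R$ in absolute value. It is accepted with probability at least $1/2$.

Acceptance depends only on the variables in $A$. So the law of $W$ given acceptance is a mixture of product laws, indexed by pairs $a$ of classes, with means $z_a=\frac{\sqrt s}{2R}\delta_J$. The far pairs have total weight at most $4\zeta^{-2}e^{-c_1R^2}\le e^{-40s}$, and we treat them as contamination. Each open pair has weight at least $\zeta^2/2$, and has $\|z_a\|^2\ge s/64$ by \eqref{eq:split}.

The covariances are at most $2B\cdot s/(4R^2)\le1/8$. By \eqref{eq:diffuse} and \eqref{eq:trivial}, every pair that is not far satisfies
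\[
\|z_a\|^2\le s,\qquad\|z_{aj}\|^2\le\gamma:=\min\{1/4,\,2s/N\}.
\]
With \eqref{eq:ellipsoid}, this shows that the law of $\theta W$ is $(s,\gamma)$-admissible. Lemma \ref{lem:compress} estimates $\Psi=\sum_aw_a\ee(\theta z_a)$, where the sum is over the pairs that are not far and the weights are renormalized.

\medskip\noindent\textbf{Step 2: Open pairs are visible in $\Psi$.}
We have $\|\Psi\|\le e^{\theta^2s/2}$. Since $|\ip{z_{aj}}{z_{a'j}}|\le1/4$, all inner products among the tensors $\ee(z_a)$ and $\ee(\theta z_{a'})$ are positive. For an open pair $a$, we keep one term and use $\log(1+x)\ge x/2$ on $[0,1]$ to get
\[
\Psi(z_a)\ge w_ae^{\theta s/128}=w_ae^{\theta^2s},\qquad\|\Psi\|^2\ge w_a^2e^{\theta^2s/128}.
\]
Also $|\hat\Psi(z_a)-\Psi(z_a)|\le e^{-s}e^{s/2}\le1$. Recall that $w_a\ge e^{-2L}/2$. If $K_1$ is large, then $\|\Psi\|\ge4$, and $F=\hat\Psi/\|\hat\Psi\|$ satisfies $F(z_a)\ge e^{\theta^2s/4}$.

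\medskip\noindent\textbf{Step 3: New tests.}
Apply Lemma \ref{lem:extract} to $F$ and to each of $\lceil e^{3s}\rceil$ fresh samples of $W$. Normalize the nonzero outputs, and extend them by zero on $A$. For a given open pair, each sample yields, with probability at least $\zeta^2e^{-2s}/2$, a unit vector with $\ip v{z_a}\ge\theta\sqrt{s/8}$. This implies $\ip v\delta\ge2c_0R$. So, except with probability $e^{-s}$, every open pair receives such a vector.

Set to zero all values of $v_j$ that exceed $B/(c_0R)$ in absolute value. Since $\|\delta_j\|_\infty\le B$, this changes $\ip v\delta$ by at most
\[
B\sum_j\int|v_j|\one\{|v_j|>B/(c_0R)\}\le c_0R\|v\|^2=c_0R.
\]
The result is an $R$-test that detects $\delta$. We add all the truncated vectors to $\cL$.

\medskip\noindent\textbf{Step 4: The size of the list.}
We perform Step 3 only if an estimate of $\|\Psi\|$ is at least $3$. The estimate is the median of $\|\hat\Psi\|$ over $O(\log(2d))$ separate runs of Lemma \ref{lem:compress}. It has error below $1$ at every scale, except with total probability $10^{-3}$. So Step 3 is performed whenever an open pair exists.

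Conversely, if Step 3 is performed, then $\|\Psi\|\ge2$. Some pair that is not far then has $\|z_a\|\ge1$, so $2R/\sqrt s\le\|\delta\|\le2R$. These inequalities confine $R$ to a fixed set of at most $m^2s$ scales. Hence $|\cL|\le m^2s\lceil e^{3s}\rceil\le e^{4s}$ throughout, and Steps 2 and 3 fail with total probability at most $2m^2se^{-s}$.

This proves $\mathsf I(R/2)$. By induction, $\mathsf I(R_*)$ holds at the end of the loop with probability at least $0.99$.

\subsection{From tests to centers}\label{app:cells}

Draw a new split $[d]=A_1\cup A_2$, and assume it is good at scale $R_*$. Draw $n_0=\lceil e^{2L}\rceil$ samples, which we call \emph{anchors}. With probability at least $0.99$, every class has an anchor, and no anchor falls in the event of \eqref{eq:bern} with $r=R=R_*$ for either part. For an anchor $y$, $r\ge R_*$ and $i\in\{1,2\}$, define
\[
\mathcal C_i(y,r)=\{x:|v^{A_i}(x)-v^{A_i}(y)|\le c_0r/2\ \text{ for all }v\in\cL\}.
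\]

Let $k$ be the class of $y$, and let $D_l=\|\delta^{kl}\|$. A sample from class $k$ lies in $\mathcal C_i(y,r)$ with probability at least $1/2$. If $D_l>r$, some test has $|\ip v{\delta^{kl}}|\ge c_0D_l$. By \eqref{eq:split}, a sample from class $l$ can then lie in $\mathcal C_i(y,r)$ only if it deviates from its mean by more than $c_0D_l/10$ on this test. By \eqref{eq:bern}, this has probability at most $e^{-c_1D_lR_*}$.

Consequently, given $X\in\mathcal C_i(y,r)$, the variables outside $A_i$ follow a mixture of the original components with weights
\begin{equation}\label{eq:weights}
w_k\ge\zeta/2,\qquad w_l\le2\zeta^{-1}\pi_le^{-c_1D_lR_*}\le\pi_le^{-c_1D_lR_*/2}\quad\text{if }D_l>r.
\end{equation}

Take $r=R_*$. Then \eqref{eq:weights} gives $\sum_lw_lD_l\le2R_*$. For $j\notin A_i$, let $\bar u_j=\sum_lw_lf_{lj}$ be the conditional density of $X_j$. The two values of $i$ define $\bar u_j$ for every $j$. By convexity and \eqref{eq:diffuse},
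\[
\|\bar u-f_k\|^2\le8R_*^2,\qquad\|\bar u_j-f_{kj}\|\le\sum_lw_l\frac{\sqrt L+D_l}{\sqrt N}\le\frac{3R_*}{\sqrt N}.
\]
By \eqref{eq:ellipsoid}, also $\|\Lambda^{-1/2}(\bar u_j-f_{kj})\|\le1$.

Let $u_j$ be the empirical histogram that estimates $\bar u_j$. Polynomially many samples give sup-norm error at most $c/(dqe^L)$, for all $j$ and all anchors, with probability at least $0.99$. Since $N\le e^L$ and $\|\Lambda^{-1}\|\le q$, we obtain
\begin{equation}\label{eq:center}
\frac1{2B}\le u_j\le2B,\quad\|u-f_k\|\le3R_*,\quad\|u_j-f_{kj}\|\le\frac{4R_*}{\sqrt N},\quad\|\Lambda^{-1/2}(u_j-f_{kj})\|\le2.
\end{equation}

Let $\mathcal U$ be a maximal set of these centers with pairwise distances above $6R_*$. It contains at most one center from each class, and every $f_k$ is within $9R_*$ of it. Since $R_*^2=O(L)$, Theorem \ref{thm:centers} follows.\qed

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

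We work on the success event of Appendix \ref{app:centers}, and keep all $n_0$ anchors with their centers.

\subsection{A linear space around each center}

Fix an anchor $y$, with class $k$ and center $u$. Let $U_y(x)=\prod_ju_j(x_j)$. Define elements of $\cH$ by
\[
\chi_j(x_j)=\frac{\xi(x_j)-u_j}{\sqrt{u_j}},\qquad z_{lj}=\frac{f_{lj}-u_j}{\sqrt{u_j}}.
\]
In class $l$, $\chi_j(X_j)$ has mean $z_{lj}$ and covariance $\preceq2B^2I$. Under $u_j$, it has mean zero and covariance $\preceq I$. Also $1+\ip{z_{kj}}{\chi_j(x_j)}=f_{kj}(x_j)/u_j(x_j)$. Therefore
\begin{equation}\label{eq:represent}
\frac{\prod_jf_{kj}(x_j)}{U_y(x)}=\ip{\ee(z_k)}{\ee(\chi(x))},\qquad\|F(\chi(\cdot))\|_{L^2(U_y)}\le\|F\|\quad\text{for all }F\in\cF_{[d]}.
\end{equation}

Let $S=18BR_*^2$, so that $\|z_k\|^2\le S$ by \eqref{eq:center}. For a large constant $K$, put
\[
n=\lceil10S\rceil,\qquad s'=n\log K+2S.
\]
Fix $i\in\{1,2\}$ and let $J=[d]\setminus A_i$. Consider the law of $\chi(X)_J/K$ given $X\in\mathcal C_i(y,KR_*)$. We check that it is $(s',\gamma)$-admissible with $\gamma=\min\{1/4,S/N\}$.

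By \eqref{eq:weights}, the classes with $D_l>KR_*$ have total weight at most $e^{-c_1KR_*^2/2}$. This exponent is linear in $K$, whereas $s'\le CR_*^2\log K$ with $C$ independent of $K$. So the weight is at most $e^{-40s'}$ for a large $K$ depending only on $B$. For the other classes, \eqref{eq:diffuse} and \eqref{eq:center} give
\[
\|f_l-u\|\le2KR_*,\qquad\|f_{lj}-u_j\|^2\le\min\{4B,\,4K^2R_*^2/N\},\qquad\|\Lambda^{-1/2}(f_{lj}-u_j)\|\le3.
\]
Hence $\|z_l/K\|^2\le S$ and $\|z_{lj}/K\|^2\le\gamma$. The covariances are at most $2B^2/K^2\le1/8$. The last condition of Definition \ref{def:adm} holds with $\Lambda_j=9u_j^{-1/2}\Lambda u_j^{-1/2}$, whose eigenvalues are at most $18B$ times those of $\Lambda$.

Lemma \ref{lem:compress} returns a subspace $V_i\subseteq\cF_J$. Since $w_k\ge\zeta/2\ge e^{-s'}$, the vector $F_i=\Pi_{V_i}\ee(z_{k,J}/K)$ is within $e^{-s'}$ of $\ee(z_{k,J}/K)$.

We now undo the division by $K$. Let $T$ multiply the part of degree $b$ by $K^b$ when $b\le n$, and by zero otherwise. Then $\|T\|\le K^n$, and $T\ee(z_{k,J}/K)$ is the part of $\ee(z_{k,J})$ of degree at most $n$. The remaining part has squared norm at most $2^{-n}\prod_j(1+2\|z_{kj}\|^2)\le e^{-4S}$. Thus
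\[
\|TF_i-\ee(z_{k,J})\|\le K^ne^{-s'}+e^{-2S}=2e^{-2S}.
\]
The two sets $J$ partition $[d]$, and $\|\ee(z_{k,J})\|\le e^{S/2}$. It follows that
\begin{equation}\label{eq:approx}
\|TF_1\otimes TF_2-\ee(z_k)\|\le e^{-S}.
\end{equation}

For basis vectors $G_1$ of $V_1$ and $G_2$ of $V_2$, form the function $g(x)=(TG_1\otimes TG_2)(\chi(x))$. It can be evaluated efficiently, because the train gives all coefficients of the univariate polynomial $\lambda\mapsto G_i(\lambda\chi(x))$. By \eqref{eq:represent}, $\|g\|_{L^2(U_y)}\le K^{2n}=e^{O(L)}$. By \eqref{eq:represent} and \eqref{eq:approx}, some combination of these functions, with coefficient norm at most $e^S$, is within $e^{-S}$ of $\prod_jf_{kj}/U_y$ in $L^2(U_y)$.

The construction does not use the label $k$. We carry it out for every anchor. All $2n_0$ calls to Lemma \ref{lem:compress} succeed with probability at least $0.99$.

\subsection{Wrapping up the proof}

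Let $Q=n_0^{-1}\sum_yU_y$, a known density that we can sample. Collect the functions $U_yg/Q$, over all anchors $y$ and their functions $g$, into a vector $h(x)\in\R^D$. The dimension $D$ is bounded by \eqref{eq:cost}. Since $U_y\le n_0Q$, we have $\|U_yg/Q\|_{L^2(Q)}\le\sqrt{n_0}\,\|g\|_{L^2(U_y)}$ for every function $g$.

Choose one anchor from each class and sum the local approximations with weights $\pi_k$. This gives $\alpha^*\in\R^D$ with $\|\alpha^*\|\le e^S$ and
\[
\|f/Q-\ip{\alpha^*}h\|_{L^2(Q)}\le\sqrt{n_0}\,e^{-S}\le\epsilon/100.
\]
Likewise, $\|f/Q\|_{L^2(Q)}\le e^{O(L)}$ and $\E_Q\|h\|^2\le De^{O(L)}$.

Let $\mathcal G=\{x:\|h(x)\|\le M\}$. By the Markov and Cauchy--Schwarz inequalities, $\int_{\mathcal G^c}f\le\sqrt D\,e^{O(L)}/M$. This is at most $\epsilon/100$ for a suitable $M=\sqrt D\,e^{O(L)}$. Consider the convex quadratic function
\[
\ell(\alpha)=\E_Q\big[\one_{\mathcal G}\ip\alpha h^2\big]-2\E_f\big[\one_{\mathcal G}\ip\alpha h\big]=\big\|\one_{\mathcal G}(\ip\alpha h-f/Q)\big\|_{L^2(Q)}^2-\text{const}.
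\]
Its coefficients are means of variables bounded by $2M^2$. By Hoeffding's inequality, $\mathrm{poly}(D,e^L)$ samples from $Q$ and $f$ estimate $\ell$ within $\epsilon^2/1000$, uniformly on $\|\alpha\|\le e^S$, with probability at least $0.99$. Minimize the empirical quadratic on this ball, to the same accuracy. The result $\hat\alpha$ satisfies $\|\one_{\mathcal G}(\ip{\hat\alpha}h-f/Q)\|_{L^2(Q)}\le\epsilon/10$. We return
\[
\hat f=Q\,\one_{\mathcal G}\max\{\ip{\hat\alpha}h,0\}.
\]
Then $\|\hat f-f\|_1\le\epsilon/10+\epsilon/100$, and the histogram reduction adds at most $\epsilon/2$. Since $\hat f\le e^SMQ$ and $\int\hat f\ge1/2$, rejection sampling from $Q$ is efficient. The total failure probability is below $0.1$, and every step has cost bounded by \eqref{eq:cost}.\qed

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

\noindent\textbf{Step 1: A code.}
Let $n=4N$ and $b=\lfloor\log_2m\rfloor$. Since $N/\log m$ is large,
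\begin{equation}\label{eq:count}
\frac{en}t=24e\,\frac N{\log m}\log\frac N{\log m}\le\Big(\frac N{\log m}\Big)^3,\qquad\text{so}\qquad\Big(\frac{en}t\Big)^t\le\sqrt m.
\end{equation}
Choose a uniformly random $b\times n$ matrix over $\mathbb F_2$. The probability that a nonzero combination of its rows has weight below $N$ is at most $me^{-n/8}<1/2$. The probability that a nonempty set of at most $t$ columns sums to zero is at most $(en/t)^t2^{-b}\le2/\sqrt m\le1/2$.

So there is a code $\mathcal Z\subseteq\{\pm1\}^n$ with $2^b$ words and minimum distance at least $N$, with the following property. For $S\subseteq[n]$, the average of $\prod_{i\in S}z_i$ over $\mathcal Z$ is $0$ or $1$. The family $\mathcal D$ of nonempty sets with average $1$ contains only sets of size greater than $t$.

\medskip\noindent\textbf{Step 2: The hidden models.}
Let $\varphi(x)=\frac12\cos(2\pi x)$. Fix $n$ disjoint blocks of $r=\lfloor d/n\rfloor$ variables. Choose $\sigma(i)$ uniformly from the $i$-th block, independently over $i$, and set
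\[
f_\sigma(x)=2^{-b}\sum_{z\in\mathcal Z}\prod_{i=1}^n\big(1+z_i\varphi(x_{\sigma(i)})\big)=1+\sum_{S\in\mathcal D}\prod_{i\in S}\varphi(x_{\sigma(i)}).
\]
Splitting some components into two equal copies gives exactly $m$ components, with weights at least $1/(2m)$. Two distinct components differ on at least $N$ variables, by the same amount on each. So $f_\sigma$ belongs to the class in the theorem. The uniform density belongs to it as well.

Consider the event $\max_z\sum_iz_i\varphi(x_{\sigma(i)})\ge n/16$. Since $\int\varphi^2=1/8$, Hoeffding's inequality shows that it has probability at least $1-e^{-n/128}$ under $f_\sigma$, and at most $me^{-n/128}$ under the uniform density. Hence $\|f_\sigma-1\|_1>1$.

\medskip\noindent\textbf{Step 3: A single query.}
Fix $\psi$ with $|\psi|\le1$, and let $\Delta_\sigma=\int\psi(f_\sigma-1)$. The functions $\varphi_T=\prod_{j\in T}\varphi(x_j)$ are orthogonal and have norm at most one. For $S\subseteq[n]$, let $a_S^2$ be the sum of $\ip\psi{\varphi_T}^2$ over the sets $T$ that consist of one variable from each block in $S$. Then $\sum_Sa_S^2\le1$. By the Minkowski and Cauchy--Schwarz inequalities,
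\[
\E_\sigma\Delta_\sigma^2\le\Big(\sum_{S\in\mathcal D}r^{-|S|/2}a_S\Big)^2\le\sum_{i>t}\binom nir^{-i}.
\]
Let $x=(\log m)/n$. Since $t\le\log m$, \eqref{eq:count} gives $x^{-t}\le\sqrt m$. If $rx\ge1$, the last sum is at most $(rx)^{-t}(1+x)^n\le m^2r^{-t}$. If $rx<1$, then $m^2r^{-t}\ge4\ge\Delta_\sigma^2$. In both cases,
\[
\Pb_\sigma(|\Delta_\sigma|>\varrho)\le m^2r^{-t}/\varrho^2.
\]

\noindent\textbf{Step 4: Conclusion.}
Run the algorithm with every query answered by $\int\psi$. These answers are valid for the uniform density. So, with probability at least $0.9$, the output is within $1/2$ of that density, and hence farther than $1/2$ from every $f_\sigma$.

The queries in this run do not depend on $\sigma$. Let the oracle for $f_\sigma$ answer $\int\psi$ whenever this is a valid answer. By Step 3, its run coincides with the one above except with probability $Mm^2r^{-t}/\varrho^2$. The algorithm succeeds on each $f_\sigma$ with probability at least $0.9$. Therefore $Mm^2r^{-t}/\varrho^2\ge0.8$, which proves the theorem.\qed

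\end{document}
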